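\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmn}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathfrak{H}_2}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Al}{\mathfrak{A}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\LF}[1]{\langle #1\rangle}
\newcommand{\ord}{\operatorname{ord}}

\title{Quartic $K3$ Surfaces with an Automorphism of Order Five\\ and Theta Constants of Genus Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
Hashimoto inverted the period map of the pencil of $\Sy_5$-invariant quartic surfaces by theta constants of genus $2$. We do this for all quartic $K3$ surfaces with a projective automorphism of order $5$. They depend on three parameters, and their period domain is the whole Siegel upper half-space. We also determine the monodromy group and the image of the period map. The result covers every subgroup of $\Sy_5$ whose invariant quartics admit a linear modular embedding in genus $2$.
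\end{abstract}

\section{Introduction}

A $K3$ surface is determined by its periods, but the Torelli theorem does not supply an equation for it. In this paper, we recover the equation from the periods for the family
\begin{equation}\label{family}
X_{a,b,c}:\ F=x_1^3x_2+x_2^3x_4+x_4^3x_3+x_3^3x_1
+a\,x_1^2x_4^2+b\,x_2^2x_3^2+c\,x_1x_2x_3x_4=0,
\end{equation}
where $(a,b,c)\in\C^3$. Every nonsingular quartic surface with a projective automorphism of order $5$ is of this form.

Our starting point is the work of Hashimoto \cite{H} on the pencil
\begin{equation}\label{pencil}
y_1+\dots+y_5=(y_1^4+\dots+y_5^4)+t\,(y_1^2+\dots+y_5^2)^2=0,
\end{equation}
an analogue of the Hesse pencil of cubic curves. He embedded its period domain into the Siegel upper half-space $\HH$ and wrote $t$ as a rational function of five theta constants, using special values computed by Terasoma. The pencil is the line
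\begin{equation}\label{line}
a=b=\tfrac32+5t,\qquad c=6+10t
\end{equation}
in our family. The second pencil of icosahedral quartics, studied by Dolgachev \cite{D}, is also covered by (\ref{family}).

We recall some related results. Inverse period maps have been written by Siegel modular forms for the $U\oplus E_8\oplus E_7$-polarized family \cite{CD}, and by theta constants for a two-parameter family attached to $\Q(\sqrt5)$ \cite{Na}. A Thomae formula for double planes branched along six lines is given in \cite{MT}. The quotient of (\ref{family}) by its automorphism of order $5$ is one of the toric $K3$ families whose lattices were determined in \cite{MN}. The four theta constants used below go back to the work of Gross and Popescu \cite{GP} on $(1,10)$-polarized abelian surfaces. Our form $\Delta$ has the same weight, character and first Fourier--Jacobi coefficient as the lift of $\vartheta(\tau,z)\vartheta(\tau,2z)$ of Gritsenko and Hulek \cite[Lemma 1.3]{GH}, and the first Fourier--Jacobi coefficient of $\Xi$ appears in \cite[(1.13)]{GH}. We know of no earlier theta expression for (\ref{family}).

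To state the result, we put $\ee(x)=\exp(2\pi ix)$ and write
\[
\tau=\begin{pmatrix}u&10v\\10v&10w\end{pmatrix}\in\HH,\qquad
[m,n]=(-1)^{\frac{m-1}2}\,\ee\Bigl(\frac{m^2u}8+\frac{mnv}2+\frac{n^2w}{20}\Bigr).
\]
In the symbol $[m,n]$, the integer $m$ is always odd. We set
\[
\theta_k=\sum_{m,\ n\equiv k\ (10)}[m,n].
\]
Thus $i\theta_k$ is the theta constant with characteristic $(\frac12,\frac k{10},\frac12,0)$, and $\theta_{-k}=-\theta_k$. We define
\begin{gather*}
\Delta=\theta_1\theta_2-\theta_3\theta_4,\qquad
J=(2\pi i)^{-3}\det(\theta_k,\ \partial_u\theta_k,\ \partial_v\theta_k,\ \partial_w\theta_k)_{1\le k\le4},\\
\Xi=\frac12\sum_{\substack{m_1,m_2,n_1\text{ odd}\\ n_2\equiv2n_1\ (10)}}
(m_2n_1-m_1n_2)\,[m_1,n_1]\,[m_2,n_2].
\end{gather*}
Let $\iota$ be the involution $(u,v,w)\mapsto(5u-20v+2w,\ 2u-9v+w,\ 8u-40v+5w)$ of $\HH$. The function $\Delta$ is a modular form of weight $1$ for the extended paramodular group $\Gamma^+$ of level $10$, with a character $\chi$ of order $4$. We put $\Gamma'=\ker\chi$ and $\HH^\circ=\{\tau\in\HH\mid\Delta(\tau)\ne0\}$.

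A marking of $X_{a,b,c}$ gives a period point $\tau\in\HH$ and a distinguished $2$-cycle $e$ (Subsection \ref{markings}). Let $\omega=\operatorname{Res}(\Omega/F)$, where $\Omega$ is the Euler form on $\PP^3$. Our main result is as follows.

\begin{thmn}
Choose a suitable marking of one nonsingular member of (\ref{family}) and continue it along paths. Then the following hold for all $(a,b,c)\in\C^3$.
\begin{itemize}
\item[\rm(i)] The monodromy group is $\Gamma'$, and the period map is a biholomorphic map $\C^3\to\Gamma'\backslash\HH^\circ$. Its inverse is
\[
(a,b,c)=\Psi(\tau):=\left(\frac{20\,J(\iota\tau)}{\Delta(\tau)^5},\ \frac{20\,J(\tau)}{\Delta(\tau)^5},\ \frac{\Xi(\tau)}{\Delta(\tau)^2}\right).
\]
\item[\rm(ii)] We have $\int_e\omega=(2\pi i)^2(\theta_1\theta_2-\theta_3\theta_4)$.
\item[\rm(iii)] Let $I_6,I_6',I_{10},I_{15}$ be the polynomials in $\theta_1,\dots,\theta_4$ given in (\ref{defI}), and put $P=6I_6/\Delta^6+1/7$. Then
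\begin{align*}
bc&=P+1,\\
12\,ab^3&=\frac{I_{10}}{\Delta^{10}}-P^2+\frac{18}{17}P+\frac{13}{187},\\
54\,b^4&=\frac{I_{15}}{\Delta^{15}}-\frac97\frac{I_6'^{\,2}}{\Delta^{12}}
-P^3+\frac{36}{13}P^2+\frac{23}{91}P+\Bigl(36P+\frac{4506}{91}\Bigr)ab^3 .
\end{align*}
\end{itemize}
If $\tau$ is the period point for an arbitrary marking, then $X_{\Psi(\tau)}$ is projectively equivalent to $X_{a,b,c}$.
\end{thmn}

For $b\ne0$, the quantities in (iii) determine the surface. Hence four theta constants, without derivatives, suffice to recover it. On the pencil (\ref{pencil}), the theorem gives
\[
t=\frac{\Xi}{10\,\Delta^2}-\frac35
\]
along the curve $2u-10v+w=1$, $10v^2-uw=2$ (Corollary \ref{corpencil}). This modular embedding is different from the one in \cite{H}. The symmetry assumption cannot be weakened further in the following sense: for a subgroup $G\subset\Sy_5$, the family of $G$-invariant quartics has a linear modular embedding into $\HH$ if and only if $5$ divides $|G|$ (Proposition \ref{sharp}).

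The paper is organized as follows. Section 1 collects facts on lattices. In Section 2, we study the singular members and the monodromy of the family. In Section 3, we expand the periods at a point of maximal degeneration. Section 4 gives the transformation laws and expansions of the theta constants. We prove the theorem in Section 5. The point is that an invariant expression in theta constants is an entire function of $(a,b,c)$, so that Cauchy's inequalities determine it from a few Fourier coefficients. Section 6 treats the subgroups of $\Sy_5$.

\section{Lattices and the paramodular group}

We denote by $U$ the hyperbolic plane, and by $K[n]$ the lattice $K$ with its form multiplied by $n$. Let $L=U^{\oplus2}\oplus\LF{-20}$ be $\Z^5$ with the form
\[
\LF{y,y}=2y_0y_4+2y_1y_3-20y_2^2 .
\]
We put $e=(0,0,0,0,1)$, $e'=(1,0,0,0,0)$ and $N=\{e,e'\}^\perp$. We regard $(u,v,w)$ as a point of $N\otimes\C$ and set
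\[
p(\tau)=(1,u,v,w,10v^2-uw).
\]
Then $\C^\times p(\HH)$ is one of the two components of $\{y\mid\LF{y,y}=0,\ \LF{y,\bar y}>0\}$. Its stabilizer $\mathrm O^+(L)$ acts on $\HH$ by $g\,p(\tau)=j(g,\tau)\,p(g\tau)$. The imaginary parts of the points $(u,v,w)$ form the positive cone of $N$.

The vectors $d_1=(0,0,1)$, $d_2=(2,1,5)$, $d_3=(3,1,4)$ lie in the closure of this cone. They form a basis of $N$ with Gram matrix $\mathsf G$, where
\[
\mathsf G=\begin{pmatrix}0&2&3\\2&0&3\\3&3&4\end{pmatrix},\qquad
\mathsf G^{-1}=\frac1{20}\begin{pmatrix}-9&1&6\\1&-9&6\\6&6&-4\end{pmatrix}.
\]
We write $(u,v,w)=\sum t_id_i$, $q_i=\ee(t_i)$ and $q_0=\ee((t_1+t_2+t_3)/4)$. The involution $\iota$ interchanges $d_1,d_2$ and fixes $d_3,e,e'$.

Let $\Gamma\subset\mathrm O^+(L)$ be generated by the translations by $N$, for which $j=1$, and by
\[
S_1(u,v,w)=\Bigl(-\frac1u,\frac vu,w-\frac{10v^2}u\Bigr),\qquad
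S_2(u,v,w)=\Bigl(u-\frac{10v^2}w,\frac vw,-\frac1w\Bigr),
\]
for which $j=u$ and $j=w$. Let $V$ be the reflection interchanging $y_1$ and $y_3$. Since $S_2=VS_1V$, the set $\Gamma^+=\Gamma\cup\Gamma V$ is a group. The following lemma is standard; it identifies $\Gamma$ with the projective paramodular group of level $10$ (cf.\ \cite{GHS}).

\begin{lem}\label{group}
The group $\Gamma^+$ consists of the elements of $\mathrm O^+(L)$ acting trivially on $L^\vee/L$, and $\mathrm O^+(L)=\{\pm1,\pm\iota\}\Gamma^+$. The group $\Gamma$ is transitive on primitive isotropic vectors and on $(-2)$-vectors.
\end{lem}
\begin{proof}
The translations are the Eichler transvections at $e$. Since $S_1S_2e=-e'$, the group $\Gamma$ also contains those at $e'$. By \cite[Lemma 3.2, Proposition 3.3(i)]{GHS}, the group generated by these transvections contains $\mathrm{SO}^+(U^{\oplus2})$, and it is transitive on primitive vectors $y$ with given norm and given class $y/\operatorname{div}(y)\in L^\vee/L$. Here $\LF{y,L}=\operatorname{div}(y)\Z$.

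Hence an element acting trivially on $L^\vee/L$ can be multiplied by an element of $\Gamma$ so as to fix $(0,0,1,0,0)$. It then lies in $\mathrm O^+(U^{\oplus2})\subset\Gamma^+$. Conversely, the generators of $\Gamma^+$ act trivially. The isometries of $L^\vee/L=\Z/20\Z$ are $\pm1,\pm9$, and $\iota$ acts as $-9$. Finally, $L^\vee/L$ has no nonzero isotropic element, and a vector with even $\operatorname{div}$ has norm divisible by $4$. So the vectors in the last assertion have $\operatorname{div}=1$.
\end{proof}

\section{Quartic surfaces with an automorphism of order five}

In this section, we define the period map of (\ref{family}) on the whole of $\C^3$. Let $\zeta=\ee(1/5)$, and let $\sigma$ be the automorphism $x_k\mapsto\zeta^kx_k$. It preserves $F$ and $\omega$.

\subsection{Normal form and singular members}

\begin{prop}\label{normal}
A nonsingular quartic surface with a projective automorphism of order $5$ is projectively equivalent to some $X_{a,b,c}$. The surfaces $X_{a,b,c}$, $X_{b,a,c}$ and $X_{ia,ib,-ic}$ are projectively equivalent.
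\end{prop}
\begin{proof}
We lift the automorphism to a diagonal matrix of order $5$. After multiplication by a power of $\zeta$, it fixes the equation. By smoothness at the coordinate points, for each $k$ some monomial $x_k^3x_l$ occurs. Hence the set of eigenvalues is stable under squaring, and it is $\{\zeta,\dots,\zeta^4\}$. The invariant monomials are the seven in (\ref{family}). The first four must occur. Their exponent matrix has determinant $\pm80$, so their coefficients can be scaled to $1$. The two equivalences are given by $x_k\mapsto x_{2k}$ and by $x_{2^k}\mapsto\ee((-3)^k/80)\,x_{2^k}$, with indices modulo $5$.
\end{proof}

\begin{lem}\label{sing}
Every $X_{a,b,c}$ has at most singularities of types $A_1,A_2,A_3$. For each $(a,b)$, only finitely many $X_{a,b,c}$ are singular. For general $(a,b)$ there are eight of them, and each has just one $\sigma$-orbit of five nodes.
\end{lem}
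\begin{proof}
Consider a singular point with $x_1=0$. The three monomials of $F$ not involving $x_1$ have independent exponents, so they all vanish there. The equations $\partial F/\partial x_k=0$ for $k=4,3,1$ then give $x_2=0$, $x_4=0$, $x_3=0$ in turn, which is absurd. By symmetry, all singular points lie in the torus $\mathsf m:=x_1x_2x_3x_4\ne0$.

On this torus $\sigma$ acts freely. The quotient has coordinates $x=x_1^3x_2/\mathsf m$, $y=x_2^3x_4/\mathsf m$, $s=x_1^2x_4^2/\mathsf m$, and
\[
F/\mathsf m=x+\frac sx+y+\frac1{sy}+as+\frac bs+c.
\]
The critical points with respect to $x,y$ are nondegenerate, and they are given by $(x,y,s)=(r,\pm1/r,r^2)$. Hence the singularities are suspensions of the multiple zeros $r\neq 0$ of
\begin{equation}\label{gpm}
c+g_\pm(r),\qquad g_\pm(r)=ar^2+2r\pm2r^{-1}+br^{-2}.
\end{equation}
This proves the first two assertions.

For general $(a,b)$, the equations $ar^4+r^3\mp r-b=0$ give eight nondegenerate critical points $(r,\pm)$. Subtracting two such equations, we see that the eight values $r^2$ are distinct if $a\ne b$. Since $r^2$ is the derivative of the critical value with respect to $a$, the eight critical values are distinct for general $(a,b)$.
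\end{proof}

\subsection{Markings and monodromy}\label{markings}

Let $X$ be a nonsingular member, $(\ ,\ )$ its intersection form and $h$ its hyperplane class. We set
\[
T(X)=H^2(X,\Z)^\sigma\cap h^\perp,\qquad
L(X)=\{y\in T(X)\mid(y,T(X))\subset5\Z\}[1/5].
\]
Let $T=L+\Z(0,0,\frac15,0,0)$, equipped with the form $5\LF{\ ,\ }$.

\begin{lem}\label{lattice}
We have $L(X)\cong L$, and every such isometry maps $T(X)$ onto $T$.
\end{lem}
\begin{proof}
The invariant lattice of a symplectic automorphism of order $5$ is $U\oplus U[5]^{\oplus2}$ \cite[Theorem 4.1]{GS}. It is unimodular away from $5$, and $h$ splits off at $5$. Hence $T(X)$ has the signature and discriminant form of $T\cong U[5]^{\oplus2}\oplus\LF{-4}$, and so it lies in the same genus \cite[Corollary 1.9.4]{N2}. Therefore $L(X)$ lies in the genus of $L$. This genus has one class, since $L$ is indefinite of rank at least $3$ with cyclic discriminant group \cite[Corollary 1.13.3]{N2}. Finally, $T(X)/L(X)$ is the $5$-part of $L(X)^\vee/L(X)$, as one checks locally.
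\end{proof}

A marking is an isometry $L(X)\to L$ which sends the class of $\omega$ into $\C^\times p(\HH)$. We define the period point $\tau$ and the number $\Pi\ne0$ by
\[
\omega=\tfrac15(2\pi i)^2\,\Pi\,p(\tau),\qquad\text{so that}\qquad \int_e\omega=(2\pi i)^2\,\Pi .
\]
The invariant quartic forms in the Jacobian ideal of $F$ are spanned by the $x_k\,\partial F/\partial x_k$. Hence the last three monomials of (\ref{family}) are independent modulo this ideal. By Griffiths' description of the Hodge filtration \cite{Gr}, the classes $\omega,\partial_a\omega,\partial_b\omega,\partial_c\omega$ are independent. Thus $(a,b,c)\mapsto\tau$ is locally biholomorphic at nonsingular members.

Near a singular member, the family has a simultaneous resolution after a finite base change \cite{B}. It is a smooth family of $K3$ surfaces on which $\omega$ vanishes nowhere. So the marking, $\tau\in\HH$ and $\Pi\ne0$ extend to this finite cover, and this defines them for singular members. In particular, a monodromy invariant holomorphic function of $(\tau,\Pi)$ is an entire function of $(a,b,c)$.

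\begin{lem}\label{monodromy}
The local monodromy at a member with five nodes is the reflection in a $(-2)$-vector of $L$. The monodromy group is generated by such reflections.
\end{lem}
\begin{proof}
Let $\delta_k=\sigma^k\delta_0$ be the five vanishing cycles and $\delta$ their sum. For $y\in T(X)$ we have $(y,\delta)=5(y,\delta_0)$. Hence $\delta\in L$ and $\LF{\delta,\delta}=-2$. The Picard--Lefschetz formula gives $y\mapsto y+\LF{y,\delta}\delta$. Since $\C^3$ is simply connected, the second assertion follows from Lemma \ref{sing}.
\end{proof}

\section{Periods near a point of maximal degeneration}

In this section, we apply the Frobenius method for hypergeometric systems, in the form familiar from mirror symmetry \cite{HLY}. We set
\[
z_1=-\frac1{ac},\qquad z_2=-\frac1{bc},\qquad z_3=\frac{ab}{c^2},
\]
so that
\begin{equation}\label{abcz}
a^4=\frac{z_2z_3}{z_1^3},\quad b^4=\frac{z_1z_3}{z_2^3},\quad c^4=\frac1{z_1z_2z_3},\quad ab^3=\frac{z_3}{z_2^2}.
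\end{equation}
Let $\mathcal U=\{0<|z_i|<\varepsilon\}$ with $\varepsilon$ small. Over $\mathcal U$, the function (\ref{gpm}) has two simple zeros with $r^2\sim-c/a$ and two with $r^2\sim-b/c$. So the members over $\mathcal U$ are nonsingular.

For a moment, we give $x_k^3x_{2k}$ a coefficient $a_k$. The form $c\,\omega$ is unchanged by scaling the variables or the equation. Hence its periods depend only on $z_1=-a_1a_4/ac$, $z_2=-a_2a_3/bc$ and $z_3$. A loop around $z_i=0$ lifts to a closed loop in the seven coefficients, so its monodromy is an isometry $\mu_i$ of $L$. The function $1/F$ is annihilated by $\partial_{a_1}\partial_{a_4}-\partial_a\partial_c$, $\partial_{a_2}\partial_{a_3}-\partial_b\partial_c$ and $\partial_a\partial_b-\partial_c^2$. With $D_i=z_i\,\partial/\partial z_i$ and $D_0=D_1+D_2+2D_3$, the periods of $c\,\omega$ are therefore annihilated by
\begin{equation}\label{GKZ}
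\begin{gathered}
D_i^2-z_i(D_0+1)(D_3-D_i)\quad(i=1,2),\\
(D_3-D_1)(D_3-D_2)-z_3(D_0+1)(D_0+2).
\end{gathered}
\end{equation}
On $\mathcal U$, the symbols are three conics without a common point. Hence there are at most eight independent solutions.

Let $R=\bigoplus_{k=0}^3R_k$ be the eight-dimensional graded algebra
\[
R=\C[\rho_1,\rho_2,\rho_3]/(\rho_1^2,\ \rho_2^2,\ (\rho_3-\rho_1)(\rho_3-\rho_2)).
\]
Defining factorials by the gamma function, we set
\[
W(z)=\sum_{n\in\Z_{\ge0}^3}\frac{\gamma(n+\rho)}{\gamma(\rho)}z^{n+\rho},\qquad
\gamma(n)=\frac{(n_1+n_2+2n_3)!}{n_1!^2\,n_2!^2\,(n_3-n_1)!\,(n_3-n_2)!}.
\]
This $R$-valued series converges on $\mathcal U$. It solves (\ref{GKZ}), because the boundary terms vanish by the relations of $R$. Since $W=z^\rho(1+O(z))$, its eight components are a basis of solutions.

We write $W=\varpi_0+\sum\varpi_i\rho_i+\cdots$. The functions $\hat q_i=\exp(\varpi_i/\varpi_0)=z_i(1+O(z))$ are coordinates at $z=0$. The terms with $n_3=0$ contribute $\sum_{i=1,2}(\rho_3-\rho_i)\log(1+z_i)$ to the linear part of $z^{-\rho}W$. Hence, up to factors $1+O(\hat q_3)$,
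\begin{equation}\label{mirror}
z_1=\frac{\hat q_1}{1-\hat q_1},\qquad z_2=\frac{\hat q_2}{1-\hat q_2},\qquad z_3=\hat q_3(1-\hat q_1)(1-\hat q_2).
\end{equation}
From $\varpi_0=1+z_3(2+6z_1+6z_2+24z_1z_2)+O(z_3^2)$ we obtain
\begin{equation}\label{varpi}
\varpi_0=1+\hat q_3(2+4\hat q_1+4\hat q_2+14\hat q_1\hat q_2)+O(\hat q_3^2).
\end{equation}

\begin{prop}\label{cusp}
For a suitable marking, we have over $\mathcal U$
\[
c\,\Pi=\kappa\,\varpi_0,\qquad (u,v,w)=Z_0+\sum_{i=1}^3\frac{\log\hat q_i}{2\pi i}\,d_i',
\]
where $\kappa\ne0$ and $Z_0\in N\otimes\C$ are constants, and the $d_i'\in N$ lie in the closure of the positive cone. The Gram matrix of the $d_i'$ is $\lambda\mathsf G$ for a positive integer $\lambda$.
\end{prop}
\begin{proof}
We have $c\,\Pi\,p(\tau)=\Phi(W(z))$ for a linear map $\Phi:R\to L\otimes\C$. It is surjective, since the period map is locally biholomorphic. We have $\mu_i\Phi(x)=\Phi(\ee(\rho_i)x)$. Thus $\mu_i$ is unipotent, and $2\pi i\rho_i$ induces the skew operator $\log\mu_i$. Putting $\check x(\rho)=x(-\rho)$ and $Q(x)=\LF{\Phi(1),\Phi(x)}$, we get
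\[
\LF{\Phi(x),\Phi(y)}=Q(\check xy).
\]
By symmetry of the form, $Q$ vanishes on $R_1$ and $R_3$.

We now use $(\omega,\omega)=0$, that is, $Q(\check WW)=0$. The constant term gives $Q(1)=0$. The coefficient of $z_1$ in $z^{-\rho}W$ is $(1+\rho_1+\rho_2+2\rho_3)(\rho_3-\rho_1)/(1+\rho_1)^2$, so
\[
Q\bigl((\rho_3-\rho_1)(2\rho_3+\rho_2-\rho_1)\bigr)=0.
\]
Put $Q_{ij}=Q(\rho_i\rho_j)$. The relations of $R$ give $Q_{11}=Q_{22}=0$ and $Q_{33}=Q_{13}+Q_{23}-Q_{12}$. The last equation and its analogue for $z_2$ become
\[
3Q_{23}-Q_{13}=3Q_{12}=3Q_{13}-Q_{23}.
\]
Hence $(Q_{ij})$ is a multiple of $\mathsf G$. The multiple is nonzero because $\Phi$ is surjective.

It follows that $\Phi(R_3)=0$, and that $L\otimes\C$ is the direct sum of $\Phi(R_0)$, $\Phi(R_1)$, $\Phi(R_2)$, of dimensions $1,3,1$. The isotropic line $\Phi(R_2)$ is the image of $(\log\mu_3)^2$, so it is rational. By Lemma \ref{group}, we may assume that it is $\C e$. Then $e^\perp=\Phi(R_1+R_2)$, and $\mu_i-1$ maps $e^\perp$ into $\C e$. Modulo $\C e$, we define $\kappa$, $Z_0$ and $d_i'\in N$ by
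\[
\Phi(1)\equiv\kappa(e'+Z_0),\qquad (\mu_i-1)e'\equiv d_i'.
\]
Then $2\pi i\,\Phi(\rho_i)\equiv(\mu_i-1)\Phi(1)\equiv\kappa d_i'$. This gives the two formulas, and it shows that the Gram matrix is $\lambda\mathsf G$ with $\lambda\ne0$. Since $2\lambda$ and $3\lambda$ are integers, so is $\lambda$. Letting one $\hat q_i$ tend to $0$, we see that $d_i'$ lies in the closure of the positive cone. Hence $\lambda>0$.
\end{proof}

\section{Theta constants}

\subsection{Transformation laws}

The form $\Delta$ is given by the same sum as $\Xi$ without the factor $m_2n_1-m_1n_2$. In these sums, we put $m_1+im_2=(1+i)\alpha$ and $n_1+in_2=(1+2i)\beta$. Then $\alpha$ runs over the Gaussian integers of odd norm, and $\beta$ over those congruent to $1$ modulo $2$. Adding the pairs $(i\alpha,i\beta)$, we obtain
\begin{equation}\label{gauss}
\Delta=\frac14\sum(-1)^{\operatorname{Im}\alpha\bar\beta}\,\ee(\ell/4),\qquad
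\Xi=\frac14\sum(-1)^{\operatorname{Im}\alpha\bar\beta}\,D\,\ee(\ell/4).
\end{equation}
Here $\alpha,\beta$ run over all Gaussian integers of odd norm, and
\[
C+iD=(3-i)\alpha\bar\beta,\qquad \ell=|\alpha|^2u+2Cv+|\beta|^2w.
\]
The integers $C,D$ are odd. As an element of $N^\vee$, the linear form $\ell$ has norm
\begin{equation}\label{norm}
\LF{\ell,\ell}=2|\alpha\beta|^2-C^2/5=D^2/5>0.
\end{equation}
Hence $\ell$ is positive on the nonzero vectors of the closed positive cone. We also have $\ell(d_i)\equiv1\bmod4$ for $i=1,2,3$.

Klein's invariants of the binary icosahedral group \cite{K} are
\begin{align*}
f_6&=x^{11}y+11x^6y^6-xy^{11},\\
f_{10}&=x^{20}+y^{20}-228(x^{15}y^5-x^5y^{15})+494x^{10}y^{10},\\
f_{15}&=x^{30}+y^{30}+522(x^{25}y^5-x^5y^{25})-10005(x^{20}y^{10}+x^{10}y^{20}).
\end{align*}
We write $f_k(\theta_1+\theta_4s,\ \theta_3+\theta_2s)=\sum_n\binom{2k}nf_{k,n}s^n$ and define
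\begin{equation}\label{defI}
\begin{aligned}
I_6&=f_{6,2}-2f_{6,6}+f_{6,10},\\
I_6'&=f_{6,0}-33f_{6,4}-33f_{6,8}+f_{6,12},\\
I_{10}&=f_{10,2}+12f_{10,6}-26f_{10,10}+12f_{10,14}+f_{10,18},\\
I_{15}&=f_{15,3}-36f_{15,7}+69f_{15,11}-69f_{15,19}+36f_{15,23}-f_{15,27}.
\end{aligned}
\end{equation}

\begin{prop}\label{modular}
There is a character $\chi$ of $\Gamma^+$ of order $4$, trivial on all reflections in $(-2)$-vectors, such that
\[
\Delta(g\tau)=\chi(g)\,j(g,\tau)\,\Delta(\tau),\qquad \Xi(g\tau)=\chi(g)\,j(g,\tau)^2\,\Xi(\tau).
\]
The functions $I_k/\Delta^k$ $(k=6,10,15)$, $I_6'^{\,2}/\Delta^{12}$ and $\Xi J/\Delta^7$ are invariant under $\Gamma$.
\end{prop}
\begin{proof}
Jacobi's function $\vartheta(u,y)=\sum_m(-1)^{(m-1)/2}\ee(m^2u/8+my/2)$ satisfies
\[
\vartheta(-1/u,y/u)=-i\sqrt{u/i}\;\ee(y^2/2u)\,\vartheta(u,y),
\]
and $\theta_k=\sum_{n\equiv k}\vartheta(u,nv)\,\ee(n^2w/20)$. This law and Poisson summation in $n$ give, respectively,
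\[
\theta_k(S_1\tau)=-i\sqrt{u/i}\;\theta_k,\qquad
\theta_k(S_2\tau)=\sqrt{w/10i}\sum_{l\bmod10}\ee(-kl/10)\,\theta_l.
\]
Put $M=\left(\begin{smallmatrix}\theta_1&\theta_3\\\theta_4&\theta_2\end{smallmatrix}\right)$, so that $\Delta=\det M$. The generators of $\Gamma$ act as follows:
\[
\begin{array}{c|c|c}
g&M(g\tau)&\chi(g)\\\hline
u\mapsto u+1&\ee(1/8)\,M&i\\
v\mapsto v+1&\operatorname{diag}(-1,1)\,M&-1\\
w\mapsto w+1&\operatorname{diag}(i,1)\,M\operatorname{diag}(\zeta^{-1},\zeta)&i\\
S_1&-i\sqrt{u/i}\;M&i\\
S_2&\sqrt{w/2i}\,\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)MB_0&i
\end{array}
\]
where
\[
B_0=\frac{-2i}{\sqrt5}\begin{pmatrix}\sin\frac\pi5&\sin\frac{2\pi}5\\[2pt]\sin\frac{2\pi}5&-\sin\frac\pi5\end{pmatrix}.
\]
This proves the law for $\Delta$ under $\Gamma$.

The substitution $(\alpha,\beta)\mapsto(\bar\beta,\bar\alpha)$ in (\ref{gauss}) shows that $\Delta$ and $\Xi$ are invariant under $V$. So $\chi$ is trivial on $(-2)$-reflections by Lemma \ref{group}. By (\ref{gauss}), translations multiply $\Delta$ and $\Xi$ by the same factors. Moreover, $2\pi i\,\Xi$ is the derivative at $y=0$ of
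\[
\sum_{n_1,n_2}\vartheta(u,n_1v-n_2y)\,\vartheta(u,n_2v+n_1y)\,\ee((n_1^2+n_2^2)w/20).
\]
We apply $S_1$ and replace $y$ by $y/u$. The exponential factor in Jacobi's law is $\ee((n_1^2+n_2^2)(v^2+y^2)/2u)$, which has no term linear in $y$. Hence $\Xi(S_1\tau)=iu^2\,\Xi(\tau)$. Since $S_2=VS_1V$, the law for $\Xi$ follows.

The matrices $\operatorname{diag}(\zeta^{-1},\zeta)$ and $B_0$ are Klein's generators of the binary icosahedral group, formed with the root of unity $\zeta^2$. Thus $M(g\tau)=AMB$, where $B$ preserves the $f_k$, and $A$ is a scalar multiple of a binary octahedral matrix with $\det A=\chi j$. Consider the octahedral forms of degrees $6,8,12$, written inhomogeneously as
\[
o_6=s-s^5,\qquad o_8=1+14s^4+s^8,\qquad o_{12}=1-33s^4-33s^8+s^{12}.
\]
The form $o_8$ is invariant, and $o_6,o_{12}$ change by the same sign. Up to sign, $I_6,I_6',I_{10},I_{15}$ are the $\mathrm{SL}_2$-invariant pairings of $f_k((1,s)M)$ with $o_6^2$, $o_{12}$, $o_6^2o_8$, $o_6^3o_{12}$. Hence $I_k$ is multiplied by $(\det A)^k$, and $I_6'$ by $\pm(\det A)^6$.

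Finally, $M\mapsto AMB$ has determinant $(\chi j)^2$, and $\tau\mapsto g\tau$ has Jacobian $j^{-3}$. So $J(g\tau)=\chi^2j^5J(\tau)$, and $\Xi J/\Delta^7$ is invariant.
\end{proof}

\subsection{Fourier expansions}

Let $\ord_i$ denote the order in $q_i$. We have
\begin{equation}\label{mn}
[m,n]=(-1)^{\frac{m-1}2}q_1^{n^2/20}\,q_2^{(m+n)^2/4}\,q_3^{(15m^2+20mn+8n^2)/40}.
\end{equation}
The exponents of $[m,n]\circ V$ are also non-negative, and that of $q_1$ is $m^2/8$. Up to factors $1+O(q_3)$,
\begin{equation}\label{leading}
\theta_1=[-1,1],\quad\theta_2=[-1,2],\quad\theta_3=[-3,3]+[-1,3],\quad\theta_4=[-3,4].
\end{equation}
The orders of $(\theta_1,\dots,\theta_4)$ in $q_1,q_2,q_3$ are
\begin{equation}\label{orders}
\tfrac1{20}(1,4,9,16),\qquad\tfrac14(0,1,0,1),\qquad\tfrac1{40}(3,7,27,23).
\end{equation}
Up to the signs of the pairs $(m,n)$, the products in $\Delta$ and $\Xi$ with $\ord_3\le5/4$ are
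\begin{gather*}
[-1,1][-1,2],\quad[-1,1][-3,2],\quad[1,1][-1,2],\\
[-3,3][-3,4],\quad[-1,3][-3,4],\quad[-3,5][1,0].
\end{gather*}
They give
\begin{equation}\label{expansion}
\begin{aligned}
\Delta&=q_0\bigl(1-q_3(1+q_1+q_2-q_1q_2)+O(q_3^2)\bigr),\\
\Xi&=q_0\bigl(1+q_3(1+3q_1+3q_2+15q_1q_2)+O(q_3^2)\bigr).
\end{aligned}
\end{equation}
Here $\Delta/q_0$ and $\Xi/q_0$ are power series in $q_1,q_2,q_3$. Next, we have
\begin{equation}\label{Jsum}
J=\frac1{320}\sum_{m_k,\ n_k\equiv k}\det(1,m_k^2,m_kn_k,n_k^2)_{k}\,\prod_{k=1}^4[m_k,n_k].
\end{equation}
The determinant is $-16$ for both terms coming from (\ref{leading}). Hence
\begin{equation}\label{Jexp}
20\,\Xi J/\Delta^7=1-q_2^{-1}+O(q_3).
\end{equation}
We shall also use the following quotients, again up to factors $1+O(q_3)$:
\begin{equation}\label{xi}
\xi:=\frac{\theta_1^4\theta_4}{\theta_2^5}=-\frac1{q_2},\quad
\eta:=\frac{\theta_1^5\theta_3^3}{\theta_2^8}=-\frac{q_3(1-q_2)^3}{q_2^2},\quad
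\delta:=\frac{\theta_3\theta_4}{\theta_1\theta_2}=q_1q_3(1-q_2).
\end{equation}

\section{The inverse period map}

In this section, we prove the main theorem.

\subsection{The period and the coefficient $c$}

\begin{lem}\label{cauchy}
Let $\phi$ be an entire function on $\C^3$ which is $O(|z_1|^{\nu_1}|z_2|^{\nu_2}|z_3|^{\nu_3})$ over $\mathcal U$. Then $\phi$ is a polynomial, and its monomials $a^kb^lc^n$ satisfy
\[
l-3k-n\ge4\nu_1,\qquad k-3l-n\ge4\nu_2 .
\]
In particular, $\deg\phi\le-2(\nu_1+\nu_2)$.
\end{lem}
\begin{proof}
The inverse image of $\mathcal U$ is a union of tori on which $|a|,|b|,|c|$ are constant. We apply Cauchy's inequalities on them, use (\ref{abcz}), and let $z_1$ or $z_2$ tend to $0$. This gives the two inequalities. Their sum gives the bound on the degree.
\end{proof}

\begin{prop}\label{thomae}
For a suitable marking, we have $q_i=\hat q_i$ over $\mathcal U$, and
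\[
\Pi=\Delta(\tau),\qquad c=\Xi(\tau)/\Delta(\tau)^2
\]
for all members of the family.
\end{prop}
\begin{proof}
We start with the marking of Proposition \ref{cusp}. By Lemma \ref{monodromy} and Proposition \ref{modular}, $\Delta(\tau)/\Pi$ is an entire function on $\C^3$. It is not identically zero. Every $\ell$ in (\ref{gauss}) satisfies $\ell(d_i')\ge1$. So $\Delta(\tau)$ is a power series in the $\hat q_i^{1/4}$ divisible by $(\hat q_1\hat q_2\hat q_3)^{1/4}$. On the other hand, $\Pi=\kappa\varpi_0/c$ is this monomial times a unit. By Lemma \ref{cauchy}, $\Delta(\tau)/\Pi$ is a nonzero constant. In particular, all period points lie in $\HH^\circ$.

It follows that the monomial $(\hat q_1\hat q_2\hat q_3)^{1/4}$ occurs in $\Delta$. Thus some $\ell$ satisfies $\ell(d_i')=1$ for all $i$. Its norm is the sum of the entries of $(\lambda\mathsf G)^{-1}$, which is $1/(5\lambda)$. By (\ref{norm}) we get $\lambda D^2=1$, so $\lambda=1$. Hence $d_i'\mapsto d_i$ is an isometry of $N$ preserving the positive cone, and we may assume $d_i'=d_i$. Then $q_i=\kappa_i\hat q_i$ with constants $\kappa_i$.

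The function $\Xi/\Delta^2$ is also entire. Lemma \ref{cauchy} with $\nu_i=-1/4$ shows that it is a linear combination of $1$ and $c$. A loop around $z_3=0$ multiplies both $\Xi/\Delta^2$ and $c$ by $-i$, so $\Xi/\Delta^2=\kappa_0c$. Therefore $\Xi/\Delta$ is a constant multiple of $\varpi_0$. By (\ref{expansion}),
\[
\Xi/\Delta=1+q_3(2+4q_1+4q_2+14q_1q_2)+O(q_3^2).
\]
Comparing with (\ref{varpi}), we find $\Xi/\Delta=\varpi_0$ and $\kappa_1=\kappa_2=\kappa_3=1$. The leading terms now give $\kappa_0^4=1$. After changing the marking by a translation in $\Z d_3$, we have $\kappa_0=1$. Then $\Pi=\kappa\Delta$.

It remains to show $\kappa=\pm1$, since the sign can be changed by $-1\in\mathrm O^+(L)$. Take $(a,b,c)$ near a point with $a=b=1$ and $c\ll0$. The torus $|x_1|=\dots=|x_4|$ in $\PP^3\smallsetminus X$ is homologous to the tube over a $2$-cycle $\gamma$ on $X$, which is unique modulo $h$. Expanding $1/F$ in powers of $1/c$, we get $\int_\gamma\omega=\pm(2\pi i)^2\varpi_0/c$. The projection $\gamma_0=\gamma-\frac k4h$ of $\gamma$ to $h^\perp$, where $k=(\gamma,h)$, is $\sigma$-invariant. Hence $\gamma_0=\pm e/\kappa$. As it is isotropic, $k^2/4=(\gamma,\gamma)$ is even. So $4\mid k$ and $\gamma_0\in T$.

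For $a=b=1$ and $c\ll0$, the set $\{F\le0\}$ in the positive orthant is a convex body in logarithmic coordinates. It meets the torus transversally in one point. Its boundary is therefore a cycle on $X$ which is orthogonal to $h$ and has intersection number $\pm1$ with $\gamma$. Thus $\gamma_0$ is primitive in $T$. So is $e$, and hence $\kappa=\pm1$.
\end{proof}

\subsection{The remaining coefficients}

From now on, we use the marking of Proposition \ref{thomae}.

\begin{lem}\label{poly}
Let $\phi$ be a $\Gamma$-invariant holomorphic function on $\HH^\circ$. Assume that $\phi$ and $\phi\circ V$ are Laurent series near $q=0$ with $\ord_1\ge0$, $\ord_2\ge-d$ and $\ord_3>-\infty$, where $d\le3$. Then $\phi\circ V=\phi$, and $\phi$ is a linear combination of the monomials
\[
(bc)^n(ab^3)^k(b^4)^r,\qquad n,k,r\geq0,\quad n+2k+3r\le d.
\]
\end{lem}
\begin{proof}
The function $(\phi-\phi\circ V)^2$ is $\Gamma^+$-invariant, so it is a polynomial by Lemma \ref{cauchy}. Its monomials $a^kb^lc^n$ satisfy $l\ge3k+n$ and $3l+n-k\le8d$. Hence $n\le2d\le6$. The period point of a member with five nodes is fixed by a reflection in $\Gamma V$, so the polynomial vanishes at such a member. By Lemma \ref{sing}, it has eight zeros in $c$ for general $(a,b)$. It is therefore zero.

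Now Lemma \ref{cauchy} applies to $\phi$. Since $\phi$ is a single-valued function of $z$, its monomials satisfy $l-3k-n=4r$ with $r\in\Z_{\ge0}$. The second inequality of Lemma \ref{cauchy} then reads $n+2k+3r\le d$.
\end{proof}

\begin{prop}\label{coeff}
We have $b=20J/\Delta^5$, and the formulas in part {\rm(iii)} of the theorem hold.
\end{prop}
\begin{proof}
By (\ref{abcz}) and (\ref{mirror}),
\begin{equation}\label{bc}
bc=1-q_2^{-1}+O(q_3),\qquad ab^3=q_3(1-q_1)(1-q_2)^3q_2^{-2}+O(q_3^2).
\end{equation}
In particular, $bc$ and $ab^3$ remain algebraically independent on $q_1=0$, while $b^4$ vanishes there. Note also that a $\Gamma$-invariant series has integral exponents.

\emph{The function $\Xi J/\Delta^7$.} By (\ref{orders}) and (\ref{Jsum}), $\ord_1J\ge3/2$. The determinant in (\ref{Jsum}) vanishes when all $m_k^2=1$, so $\ord_1(J\circ V)\ge3/2$ as well. Hence $\Xi J/\Delta^7$ and its transform by $V$ have $\ord_1\ge0$ and $\ord_2\ge-3/2$. Lemma \ref{poly} applies with $d=1$. Comparing (\ref{Jexp}) with (\ref{bc}), we get $20\,\Xi J/\Delta^7=bc$. Thus $b=20J/\Delta^5$.

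\emph{The invariants on $q_1=0$.} We put
\[
\phi_1=\frac{I_6}{\Delta^6},\qquad\phi_2=\frac{I_{10}}{\Delta^{10}},\qquad
\phi_3=\frac{I_{15}-\frac97\Delta^3I_6'^{\,2}}{\Delta^{15}}.
\]
By integrality of the exponents, $\phi_d$ and $\phi_d\circ V$ have $\ord_2\ge-d$. Since $\ord_1(\theta_k\circ V)\ge1/8$, we have $\ord_1(\phi_d\circ V)\ge0$. Expanding (\ref{defI}) and omitting the monomials of higher order in $q_1$, we find
\begin{align*}
I_6/(\theta_1\theta_2)^6&=\tfrac16\xi-\tfrac1{42}+O(q_1),\\
I_{10}/(\theta_1\theta_2)^{10}&=\xi^2-12\eta-\tfrac{18}{17}\xi-\tfrac{13}{187}+O(q_1),\\
I_{15}/(\theta_1\theta_2)^{15}&=\tfrac97\theta_1^{10}\theta_3^2\theta_2^{-12}
+\xi^3+\tfrac{225}7\xi\eta-\tfrac{36}{13}\xi^2+\tfrac{276}{13}\eta-\tfrac{23}{91}\xi+O(q_1),\\
\Delta^3I_6'^{\,2}/(\theta_1\theta_2)^{15}&=\theta_1^{10}\theta_3^2\theta_2^{-12}-3\xi\eta-22\eta+O(q_1).
\end{align*}
The last line uses $I_6'=\theta_1^{11}\theta_3-11\theta_1^6\theta_2^4\theta_3^2+\cdots$. The only monomial of negative order, $\theta_1^{10}\theta_3^2\theta_2^{-12}$, cancels in $\phi_3$. Since $\Delta=\theta_1\theta_2(1-\delta)$ and $\delta=O(q_1)$, we have $\ord_1\phi_d\ge0$. So Lemma \ref{poly} applies to each $\phi_d$.

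The function $P=6\phi_1+1/7$ is a combination of $1$ and $bc$, and it equals $\xi$ on $q_1=0$. By (\ref{xi}) and (\ref{bc}), $P=bc-1$.

The right side of the second formula in (iii) is a combination of $1$, $bc$, $(bc)^2$, $ab^3$, and it equals $-12\eta$ on $q_1=0$. Setting $q_3=0$, we see that only $ab^3$ occurs. The coefficient of $q_3$ shows that the right side is $12ab^3$. In particular, $ab^3=-\eta$ on $q_1=0$.

The right side of the third formula now vanishes on $q_1=0$. By Lemma \ref{poly}, it is a constant multiple of $b^4$.

\emph{The last constant.} We keep only the lowest order in $q_2$ and work modulo $q_3^2$. By (\ref{orders}), only the following terms of (\ref{defI}) contribute:
\begin{gather*}
6f_{6,2}\approx\theta_1^{10}\theta_2\theta_4+5\theta_1^9\theta_3\theta_4^2,\qquad
f_{10,2}\approx\theta_1^{18}\theta_4^2-12\theta_1^{15}\theta_2^2\theta_3^3,\\
f_{6,0}\approx\theta_1^{11}\theta_3,\qquad
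f_{15,3}\approx\theta_1^{27}\theta_4^3+\tfrac97\theta_1^{25}\theta_2^3\theta_3^2+\tfrac{225}7\theta_1^{24}\theta_2^2\theta_3^3\theta_4 .
\end{gather*}
Hence
\[
P\approx\xi(1+11\delta),\qquad\phi_2\approx\xi^2(1+10\delta)-12\eta,\qquad\phi_3\approx\xi^3(1+15\delta)+36\xi\eta,
\]
and $ab^3\approx-\eta-\xi^2\delta$. The right side of the third formula becomes
\[
\phi_3-P^3+36P\,ab^3\approx(15-33-36)\,\xi^3\delta\approx54\,q_1q_3q_2^{-3}.
\]
Since $b^4\approx q_1q_3q_2^{-3}$ by (\ref{abcz}), the constant is $54$.
\end{proof}

\subsection{Proof of the main theorem}

Parts (ii) and (iii), and the formulas for $b$ and $c$, are Propositions \ref{thomae} and \ref{coeff}. The series $W$ is symmetric in the indices $1,2$. So $\iota$ interchanges $z_1(q)$ and $z_2(q)$, and it fixes $z_3$, $\varpi_0$ and $q_0$. It therefore fixes $c$ and $\Delta=\varpi_0/c$, and it interchanges $a$ and $b$. This gives the formula for $a$, and it shows that $\chi$ is invariant under conjugation by $\iota$.

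By Proposition \ref{modular} and Lemma \ref{poly}, an element $g\in\Gamma^+$ multiplies the three components of $\Psi$ by $\chi(g),\chi(g),\chi(g)^{-1}$. The assertion on arbitrary markings now follows from Lemma \ref{group} and Proposition \ref{normal}.

Let $\Gamma''\subset\Gamma'$ be the monodromy group and $\mathit{per}:\C^3\to\Gamma''\backslash\HH^\circ$ the period map. We have shown $\Psi\circ\mathit{per}=\mathrm{id}$. Thus $\mathit{per}\circ\Psi$ is the identity on the image of $\mathit{per}$, which contains an open set. Since $\HH^\circ$ is a connected manifold, it is the identity everywhere. So $\mathit{per}$ is biholomorphic. As $\Psi$ is $\Gamma'$-invariant, the groups $\Gamma'$ and $\Gamma''$ have the same orbits. Since $-1\notin\Gamma'$, a general point has trivial stabilizer in $\Gamma'$. Hence $\Gamma''=\Gamma'$. \qed

\section{Families invariant under subgroups of $\Sy_5$}

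\subsection{The $\Sy_5$-invariant pencil}

The substitution $y_j=\sum_{k=1}^4\zeta^{jk}x_k$ turns the quartic form in (\ref{pencil}) into $20F$, with the parameters (\ref{line}). We use the following results of \cite[Sections 3 and 4]{H}.
\begin{itemize}
\item[(a)] For finite $t$, the singular members are $t=-\frac14,-\frac12,-\frac7{30},-\frac{13}{20}$. They have $15,10,10,5$ nodes, respectively.
\item[(b)] The generic transcendental lattice is $T_0=H^2(X,\Z)^{\Al_5}\cap h^\perp$. It has a basis $e_1,e_2,e_3$ with Gram matrix $\left(\begin{smallmatrix}4&1\\1&4\end{smallmatrix}\right)\oplus\LF{-20}$. The lattice $H^2(X,\Z)^{\Al_5}$ is generated by $T_0$ and $(e_3+h)/2$.
\item[(c)] The parameter $t$ is a meromorphic function on the period domain $\Omega_{T_0}$, invariant under $\mathrm O(T_0)$.
\end{itemize}

\begin{lem}\label{embedding}
There is an isometry $T(X)\to T$ under which
\[
e_1=(1,0,\tfrac25,5,2),\qquad e_2=(0,1,\tfrac35,4,0),\qquad e_3=(2,0,1,12,4).
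\]
\end{lem}
\begin{proof}
Let $K$ be the orthogonal complement of $T_0$ in $T(X)$. It is also the orthogonal complement of
\[
H^2(X,\Z)^{\Al_5}\cong\begin{pmatrix}4&1\\1&4\end{pmatrix}\oplus\begin{pmatrix}4&2\\2&-4\end{pmatrix}
\]
in $U\oplus U[5]^{\oplus2}$. Away from $5$, the discriminant group of $K$ is therefore $(\Z/2\Z)^2\oplus\Z/3\Z$, and the $2$-part of its discriminant form takes integer values. Over $\Z_5$, the displayed lattice is $M_0\oplus M_1[5]$, with $M_0,M_1$ unimodular of rank $2$. Splitting off first $M_0$ and then $M_1[5]$, we see that $K[1/5]$ is unimodular at $5$. Hence $K[-1/10]$ is even and positive definite, of rank $2$ and determinant $3$. That is, $K\cong A_2[-10]$.

Comparing determinants, we find $[T(X):T_0\oplus K]=6$. The group $T_0^\vee/T_0$ has a unique subgroup of order $6$. A fixed generator of it is glued to one of the six elements of order $6$ in $K^\vee/K$, and the rotations of $A_2$ permute these transitively. So a primitive embedding $T_0\to T$ with complement $A_2[-10]$ is unique up to $\mathrm O(T)$.

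The vectors in the statement have the required Gram matrix. They form a basis of the orthogonal complement in $T$ of $(0,2,1,4,-2)$ and $(1,0,0,0,-2)$, and these two vectors span a primitive copy of $A_2[-10]$.
\end{proof}

Lemma \ref{embedding} identifies one component of $\Omega_{T_0}$ with the curve
\[
\mathcal C=\{\tau\in\HH\mid 2u-10v+w=1,\ 10v^2-uw=2\}.
\]
Explicitly, the period $\sum\omega_ke_k$ corresponds to
\[
(u,v,w)=\frac1{\omega_1+2\omega_3}\Bigl(\omega_2,\ \frac{2\omega_1+3\omega_2}5+\omega_3,\ 5\omega_1+4\omega_2+12\omega_3\Bigr).
\]

\begin{cor}\label{corpencil}
The inverse period map of the pencil (\ref{pencil}) is given on $\mathcal C$ by
\[
10t+6=\Xi(\tau)/\Delta(\tau)^2 .
\]
\end{cor}
\begin{proof}
By the main theorem and the connectedness of $\mathcal C$, we have $\Xi/\Delta^2=\epsilon(10t+6)$ with a constant $\epsilon$ such that $\epsilon^4=1$. We show that $\Xi/\Delta^2$ and $10t+6$ are both positive at the point $\tau_0\in\mathcal C$ given by
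\[
(u,v,w)=(-1,-\tfrac12,-2)+i\sqrt{15}\,(1,\tfrac3{10},1).
\]

All terms of (\ref{gauss}) are real at $\tau_0$, and $q_0=\exp(-\pi\sqrt{15}/10)<0.3$. Put $r_k=m_k+n_k$ and $s_k=2m_k+n_k$. Then $r_1,s_2$ are even and $s_1,r_2$ are odd, so $r_1^2+s_1^2+r_2^2+s_2^2=2\nu$ with $\nu$ odd. We have
\[
\bigl|[m_1,n_1][m_2,n_2]\bigr|=q_0^\nu,\qquad|m_2n_1-m_1n_2|=|r_1s_2-r_2s_1|\le\nu.
\]
The condition on $n_1,n_2$ gives $r_1+2s_1+2r_2-s_2\equiv0\bmod5$. Hence the terms with $\nu=1$ contribute $q_0$ to both $\Delta$ and $\Xi$, and there are none with $\nu=3$. For $\nu\ge5$, Jacobi's four-square theorem bounds the number of terms by $4\sum_{d\mid\nu}d\le\nu^2$. So the remaining terms contribute at most
\[
\frac12\sum_{\nu\ge5\text{ odd}}\nu^3q_0^\nu<0.7\,q_0
\]
in absolute value. Thus $\Delta(\tau_0)$ and $\Xi(\tau_0)$ are positive.

The vector $p(\tau_0)$ is orthogonal to the $(-2)$-vectors $(0,3,1,3,-1)$ and $(0,1,0,-1,1)$. By part (i) of the theorem, the local monodromy group at $\Psi(\tau_0)$ is the stabilizer of $\tau_0$ in $\Gamma'$, so it contains two distinct reflections. Hence $X_{\Psi(\tau_0)}$ is singular, and by Lemma \ref{monodromy} it is not the member with five nodes. By (a), the value of $10t+6$ at $\tau_0$ is $7/2$, $1$ or $11/3$. Therefore $\epsilon=1$.
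\end{proof}

\subsection{The other subgroups}

For $G\subset\Sy_5$, consider the quartic surfaces in $\{\sum y_j=0\}$ defined by $G$-invariant forms. Let $T_G$ be the transcendental lattice of a very general one. By a linear modular embedding, we mean an embedding of its period domain into $\HH$ induced by a linear map $T_G\otimes\Q\to L\otimes\Q$ which preserves the form up to a positive factor. The lattices $U^{\oplus2}\oplus\LF{-2d}$ are all similar over $\Q$, so this notion does not depend on the polarization type.

\begin{prop}\label{sharp}
A linear modular embedding exists if and only if $5$ divides $|G|$.
\end{prop}
\begin{proof}
If $5$ divides $|G|$, then $T_G\subset T$. Otherwise $G$ is intransitive, so it is conjugate into $\Sy_3\times\Sy_2$ or $\Sy_4$. Since $T_G$ grows when $G$ shrinks, it suffices to treat these two groups. Their spaces of invariant quartic forms have dimensions $7$ and $5$, and their centralizers in $\mathrm{GL}_4$ have dimensions $3$ and $2$. By the local Torelli theorem, $T_G$ has rank at least $6$ and at least $5$, respectively. This excludes $\Sy_3\times\Sy_2$.

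For $\Sy_4$, an embedding would make $T_G\otimes\Q$ similar to $L\otimes\Q$. Then $H=H^2(X,\Q)^{\Al_4}$, which contains $T_G$, would have a totally isotropic plane. Symplectic automorphisms of orders $2$ and $3$ have $8$ and $6$ fixed points \cite{N1}. The point stabilizers in $\Al_4$ embed into $\mathrm{SL}_2(\C)$, so they are cyclic. Hence $X/\Al_4$ has singularities $4A_1+6A_2$. Its minimal resolution is a $K3$ surface, so over $\Q$
\[
H[12]\oplus(A_1^{\oplus4}\oplus A_2^{\oplus6})[-1]\cong\LF1^{\oplus3}\oplus\LF{-1}^{\oplus19}.
\]
Thus $\dim H=6$, and $H[12]$ is Witt equivalent to $\LF2^{\oplus10}\oplus\LF6^{\oplus6}\oplus\LF{-1}^{\oplus16}$. Over $\Q_3$, this is equivalent to the anisotropic form $\LF1^{\oplus2}\oplus\LF3^{\oplus2}$. So $H$ has Witt index at most $1$, which is a contradiction.
\end{proof}

\end{document}
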